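\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{conclusion}{Conclusion}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{notation}{Notation}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{The Spectral Expansion for Almost Every Complex Periodic Potential in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the spectral expansion of the Schr\"odinger operator in $\R^d$,
$d\geq1$, for almost every bounded complex periodic potential. We prove that
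such an operator has no essential spectral singularities, and that the norms of
its Bloch projections, integrated over the quasimomentum, grow at most
polynomially. Hence the expansion needs neither parentheses nor principal
values. It converges absolutely on a dense set and is Riesz summable for every
compactly supported $L_2$ function. For almost every sufficiently smooth
potential, Parseval's equality holds for all Schwartz functions and converges
absolutely. The results also hold for almost every PT-symmetric potential, and
for every imaginary part and almost every real part.
\end{abstract}

\section{Introduction and Preliminary Facts}

The subject of this paper is the Schr\"odinger operator
\[
L(q)=-\Delta+q(x)
\]
in $L_2(\R^d)$, $d\geq1$, where $q$ is a bounded measurable complex-valued
function, periodic with respect to an arbitrary lattice $\Omega$. After a
dilation we may suppose that a period cell $F$ has volume $1$. Let $\Gamma$ be
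the dual lattice, so that the functions $e_\gamma(x)=e^{i\gamma\cdot x}$,
$\gamma\in\Gamma$, form an orthonormal basis of $L_2(\T)$, where
$\T=\R^d/\Omega$. Let $F^*$ be a closed period cell of $\Gamma$, with Lebesgue
measure $dt$ normalized to have mass $1$. Then $L(q)$ is the direct integral of
the operators
\[
L_t(q)=(D+t)^2+q,\qquad D=-i\nabla,\quad t\in F^*,
\]
acting in $L_2(\T)$ (see \cite{Ku}).

For real $q$ the expansion in Bloch functions goes back to Gelfand \cite{Ge}.
Its formal counterpart for complex $q$ is
\begin{equation}\label{exp}
f(x)=\int_{F^*}\sum_n a_n(t)\Psi_{n,t}(x)\,dt,\qquad
a_n(t)=\frac{(f,\Psi^*_{n,t})_{\R^d}}{\alpha_n(t)}.
\end{equation}
Here $\Psi_{n,t}$ and $\Psi^*_{n,t}$ are the normalized Bloch functions of
$L(q)$ and of its adjoint, and $\alpha_n(t)$ is their inner product over $F$.
There are two obstacles to (\ref{exp}). The function $1/\alpha_n$ may fail to be
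integrable, and it may grow very fast with $n$.

For $d=1$ the situation is well understood. Gesztesy and Tkachenko \cite{GT}
gave a criterion for $L(q)$ to be a spectral operator of scalar type. Gasymov's
potentials \cite{Ga} show how easily this property fails. Veliev \cite{V}
observed that what matters for (\ref{exp}) is the integrability of $1/\alpha_n$
and not its boundedness. He called the points where integrability fails
essential spectral singularities (ESS). For every potential he obtained an
expansion in which some terms are put in parentheses and some integrals are
principal values. There are extensions to equations of higher order, to systems
and to the Dirac operator \cite{V1,V2,V3}. These results use the fact that the
large eigenvalues of $L_t$ lie in well separated groups of bounded size.

For $d\geq2$ this structure is lost. For $d\geq3$ the mean distance between
eigenvalues tends to zero, so that no potential is small in comparison with it.
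Explicit formulas for the Bloch functions are known when the Fourier
coefficients of $q$ vanish in a half-space \cite{V4}. For general $q$ there are
abstract theorems about a single operator $L_t$. Its root functions are
complete by Keldysh's theorem, and they form a basis with parentheses if
$d\leq2$ by the theorem of Markus and Matsaev. For $d\geq3$ the abstract theory
gives the Abel--Lidskii summation, with parentheses and with factors
$e^{-\tau\lambda^a}$ whose order $a$ grows with $d$ (see \cite{Li,Sh}). These
theorems do not estimate $\alpha_n(t)$.

We show that in every dimension both obstacles are absent for almost every
potential. The words ``almost every'' have the following meaning. Let
$\{\varphi_\gamma:\gamma\in\Gamma\}$ be an orthonormal basis of $L_2(\T)$ such
that $\varphi_\gamma,\varphi_{-\gamma}$ span the same space as
$e_\gamma,e_{-\gamma}$. Fix $\varepsilon>0$, $s>d$ and an \emph{arbitrary}
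complex $q_0\in L_\infty(\T)$, and put
\begin{equation}\label{rand}
q=q_0+V,\qquad V=\sum_{\gamma\in\Gamma}\sigma_\gamma\xi_\gamma\varphi_\gamma,
\qquad\sigma_\gamma=\varepsilon(1+|\gamma|)^{-s},
\end{equation}
where the $\xi_\gamma$ are independent standard real Gaussian variables. Since
$|\varphi_\gamma|\leq\sqrt2$, the series converges uniformly almost surely, and
$\|V\|_\infty$ has all moments. We prove that the following statements hold
almost surely, with an exponent $m$ depending only on $d$ and $s$.

\begin{enumerate}
\item $L(q)$ has no ESS. Moreover, if $\lambda_n(t)$ are the eigenvalues of
$L_t(q)$, then (Theorem \ref{tess})
\[
\int_{F^*}\sum_n\frac{dt}{(1+|\lambda_n(t)|)^{m}\,|\alpha_n(t)|}<\infty .
\]
\item The expansion (\ref{exp}) converges absolutely and uniformly for a dense
set of functions $f$ (Theorem \ref{tabs}). Its Riesz means of order $m$ converge
to $f$ in $L_{2,\mathrm{loc}}$ for every compactly supported $f\in L_2(\R^d)$
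(Theorem \ref{triesz}).
\item If $s$ is large and $q_0$ is sufficiently smooth, then for all Schwartz
functions the Parseval equality corresponding to (\ref{exp}) holds and converges
absolutely, with no summation method (Theorem \ref{tpars}).
\end{enumerate}

As $q_0$ is arbitrary, the potentials with the first two properties are dense in
the uniform norm, and are prevalent in the sense of \cite{HSY}. If
$\varphi_\gamma=\cos(\gamma\cdot x)+\sin(\gamma\cdot x)$, then $V$ is real, so
the imaginary part of $q$ can be prescribed. If $\varphi_\gamma=e_\gamma$, then
$V(-x)=\overline{V(x)}$, so the results hold within the class of PT-symmetric
potentials. Some potentials do have to be excluded, and ordinary spectral
singularities do not disappear (Remark \ref{rex}).

The closest result in spirit is that of Banks, Kulkarni, Mukherjee and
Srivastava \cite{BKMS}: independent Gaussian noise in all entries of a matrix
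makes the condition numbers of its eigenvalues polynomially bounded. A random
potential is much more rigid. To first order, it moves an eigenvalue only
through the product $\Psi_{n,t}\overline{\Psi^*_{n,t}}$. Sj\"ostrand \cite{Sj}
used random potentials to prove Weyl laws for operators that are symmetric with
respect to complex conjugation. In that case the product is a square and
cannot be small. The operator $L_t$ lacks this symmetry when $2t\notin\Gamma$,
and the two Bloch functions might live on almost disjoint sets. Our main step,
Theorem \ref{tover}, excludes this for all $t$ and all eigenvalues at once. Its
proof compares the size of a net with a small ball probability, as is usual in
the delocalization theory of random matrices \cite{RV}. It also uses a variance
estimate of the kind known for toral eigenfunctions \cite{HR}, and the discrete
restriction theorem of Bourgain and Demeter \cite{BD}.

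Section 2 is devoted to $\alpha_n(t)$ and the ESS, and Section 3 to the
expansion. Both rely on some standard facts, which concern

\textbf{(a) the eigenvalues of $L_t(q)$,}

\textbf{(b) the eigenfunctions of $L_t(q)$,}

\textbf{(c) exponential sums,}

\textbf{(d) the Gelfand transform and the spectral singularities.}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of
$L_2(\T)$, and $\|\cdot\|_r$ for the norm of $L_r(\T)$. The mean of a function
$a$ over $\T$ is $[a]$, and $\jb\lambda=1+|\lambda|$. The letter $Q$ denotes an
upper bound for $\|q\|_\infty$. The positive constants $c,C$ may depend on
$d,\Omega,s,\varepsilon,Q$, and in almost sure statements on $q$. They never
depend on $t$ or on the eigenvalue.

\medskip
\textbf{(a) On the eigenvalues.} The operator $L_t(q)$ has compact resolvent,
its adjoint is $L_t(\overline q)$, and its eigenvalues lie in the half-strip
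\[
\Sigma_Q=\{z:\re z\geq-Q,\ |\im z|\leq Q\}.
\]
We list them as $\lambda_n(t)$, with algebraic multiplicity, in lexicographic
order. The Dyson series gives the pointwise bound
$|e^{-\tau L_t}f|\leq e^{\tau Q}e^{\tau\Delta}|f|$. Thus for $0<\tau\leq1$ both
the $L_2\to L_\infty$ norm and the Hilbert--Schmidt norm of $e^{-\tau L_t}$ are
at most $Ce^{\tau Q}\tau^{-d/4}$. Weyl's inequality with $\tau=(\Lambda+Q)^{-1}$
yields
\begin{equation}\label{count}
\#\{n:\re\lambda_n(t)\leq\Lambda\}\leq C(\Lambda+Q)^{d/2},\qquad\Lambda\geq1,
\end{equation}
where $C$ does not depend on $Q$.

We also use analytic perturbation theory for the family $L_t(q+w\varphi)$, where
$w\in\mathbb C$ and $\varphi$ is bounded (\cite{Ka}, II.1 and VII.1). The
eigenvalues in a bounded region depend continuously on $w$ as an unordered
system. Apart from isolated exceptional values of $w$ they are locally
holomorphic, together with their eigenprojections and eigennilpotents.

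\medskip
\textbf{(b) On the eigenfunctions.} We call $u,v$ a \emph{dual pair} for
$q,t,\lambda$ if
\[
L_t(q)u=\lambda u,\qquad L_t(\overline q)v=\overline\lambda v,\qquad
\|u\|=\|v\|=1 .
\]
The bound for $e^{-\tau L_t}$ with $\tau=\jb\lambda^{-1}$ and the equality
$(L_tu,u)=\lambda$ give
\begin{equation}\label{sup}
\|u\|_\infty\leq C\jb\lambda^{d/4},\qquad\|\nabla u\|\leq C\jb\lambda^{1/2},
\end{equation}
and the same holds for $v$. Both functions are continuous. By unique
continuation (\cite{Ho}, Section 17.2) neither of them vanishes on an open set.
Hence
\begin{equation}\label{ucp}
u\overline v\not\equiv0 .
\end{equation}

If $\lambda_n(t)$ is simple, we denote a dual pair by $u_{n,t},v_{n,t}$ and put
\[
\Psi_{n,t}=e^{it\cdot x}u_{n,t},\qquad\Psi^*_{n,t}=e^{it\cdot x}v_{n,t},\qquad
\alpha_n(t)=(u_{n,t},v_{n,t}).
\]
The corresponding Riesz projection and its norm are
\[
P_n(t)=\frac{(\cdot,v_{n,t})}{\alpha_n(t)}\,u_{n,t},\qquad
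\|P_n(t)\|=\frac1{|\alpha_n(t)|}.
\]
For a multiple eigenvalue we put $1/|\alpha_n(t)|=\infty$. A simple eigenvalue
and its projection vary continuously with $(q,t)$, so the sums over $n$ used
below are Borel functions of $(q,t)$. The root functions of $L_t(q)$ are
complete in $L_2(\T)$ by Keldysh's theorem (\cite{GK}, Chapter V).

\medskip
\textbf{(c) On exponential sums.} Let $d\geq2$ and $d^*=2(d+1)/(d-1)$. Theorem
2.2 of \cite{BD} contains the following statement. If $\Theta$ is a
$K^{-1}$-separated subset of the unit sphere and $B$ is a ball of radius at least
$K^2$, then for every $\eta>0$
\begin{equation}\label{bd}
\Big(\frac1{|B|}\int_B\Big|\sum_{\theta\in\Theta}c_\theta
e^{2\pi i\theta\cdot x}\Big|^{d^*}dx\Big)^{1/d^*}
\leq C_\eta K^\eta\Big(\sum_{\theta\in\Theta}|c_\theta|^2\Big)^{1/2}.
\end{equation}
We also need the stationary phase estimate (\cite{St}, Chapter VIII)
\begin{equation}\label{stat}
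\Big|\int_{|\theta|=1}\psi(\theta)e^{-i\theta\cdot y}dS(\theta)\Big|
\leq C\|\psi\|_{C^{j_d}}|y|^{-(d-1)/2},
\end{equation}
where the integer $j_d$ depends only on $d$.

\medskip
\textbf{(d) On the Gelfand transform and the spectral singularities.} The
transform $f_t(x)=\sum_{\omega\in\Omega}f(x+\omega)e^{-it\cdot(x+\omega)}$ is
unitary from $L_2(\R^d)$ onto $L_2(F^*;L_2(\T))$. It satisfies $(Lf)_t=L_tf_t$
and
\begin{equation}\label{inv}
f(x)=\int_{F^*}e^{it\cdot x}f_t(x)\,dt .
\end{equation}
Let $\mathcal E$ be the space of those $f\in L_2(\R^d)$ for which
$\|f\|_{\mathcal E}=\operatorname{ess\,sup}_t\|f_t\|$ is finite. It contains the
compactly supported $L_2$ functions and the Schwartz functions. For these two
classes $(f_t,v_{n,t})=(f,\Psi^*_{n,t})_{\R^d}$, where the right side is the
integral over $\R^d$. For other $f\in\mathcal E$ we take this equality as a
definition. Thus
\[
a_n(t)\Psi_{n,t}=e^{it\cdot x}P_n(t)f_t .
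\]
The next definition carries the notions of \cite{V} over to arbitrary $d$.

\begin{definition}
A point $\lambda_0\in\sigma(L(q))$ is a spectral singularity if for every
$\eta>0$ the function
\[
t\mapsto\sum_{n:\,|\lambda_n(t)-\lambda_0|<\eta}\frac1{|\alpha_n(t)|}
\]
is not essentially bounded on $F^*$. It is an essential spectral singularity
(ESS) if for every $\eta>0$ this function is not integrable on $F^*$.
\end{definition}

\section{Spectral Singularities and ESS}

The derivative of a simple eigenvalue in the direction of a potential $\varphi$
is $(\varphi u_{n,t},v_{n,t})/\alpha_n(t)$. We shall bound this quotient from
above and its numerator from below. First we check that the eigenvalues are
simple.

\begin{lemma}\label{lsimple}
Let $q$ be given by (\ref{rand}). For each fixed $t$, almost surely all
eigenvalues of $L_t(q)$ are simple. Almost surely the same is true for almost
all $t$.
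\end{lemma}

\begin{proof}
A multiple eigenvalue has a dual pair with $(u,v)=0$. This is clear if there are
two independent eigenfunctions. Otherwise there is an associated function, so
$u$ lies in the range of $L_t-\lambda$, which is orthogonal to $v$. By
(\ref{ucp}), $(\varphi_\gamma u,v)\neq0$ for some $\gamma$.

Let $Z_\gamma$ be the set of $(q,t)$ for which some dual pair satisfies
$(u,v)=0$ and $(\varphi_\gamma u,v)\neq0$. Dual pairs with bounded $q$ and
$\lambda$ are bounded in $H^2(\T)$, so $Z_\gamma$ is a countable union of closed
sets. By Fubini's theorem it suffices to show that, for fixed $q$ and $t$, only
countably many $w$ satisfy $(q+w\varphi_\gamma,t)\in Z_\gamma$.

For $w_0$ outside a countable set, each eigenvalue $\lambda(w)$ is holomorphic
near $w_0$, and its eigenprojection and eigennilpotent are holomorphic and of
constant rank. Then every eigenfunction $u$ at $w_0$ extends to a holomorphic
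family of eigenfunctions $u(w)$. If $u,v$ is a dual pair at $w_0$, then
\[
(w-w_0)(\varphi_\gamma u(w),v)=(\lambda(w)-\lambda(w_0))(u(w),v).
\]
Hence $(\varphi_\gamma u,v)=\lambda'(w_0)(u,v)$, and
$(q+w_0\varphi_\gamma,t)\notin Z_\gamma$.
\end{proof}

\begin{lemma}\label{llength}
Let $q$ be given by (\ref{rand}). For all $t$, $\gamma$ and $\Lambda\geq1$,
\begin{equation}\label{length}
\mathbb E\sum_{\re\lambda_n(t)\leq\Lambda}
\frac{|(\varphi_\gamma u_{n,t},v_{n,t})|}{|\alpha_n(t)|}
\leq C\sigma_\gamma^{-1}\Lambda^{d+1},
\end{equation}
where $C$ depends only on $d,\Omega,s,\varepsilon$ and $\|q_0\|_\infty$.
\end{lemma}

\begin{proof}
Fix all the Gaussian variables except $\xi_\gamma$, and replace $\xi_\gamma$ by
a complex parameter $w$. The potential becomes $q'+w\sigma_\gamma\varphi_\gamma$.
It is bounded by $Q_w=\|q'\|_\infty+\sqrt2\,\varepsilon|w|$. Denote the
eigenvalues by $\lambda_n(w)$ and put
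\begin{align*}
\psi(z,z')&=\big(2\Lambda+1-\re(z+z')+\tfrac12|z-z'|\big)_+,\\
\Phi(w)&=\sum_{n,n'}\psi\big(\lambda_n(w),\lambda_{n'}(\overline w)\big).
\end{align*}
For $z,z'\in\Sigma_{Q_w}$ we have $|z-z'|\leq\re(z+z')+6Q_w$. Therefore
$\psi(z,z')\leq C(\Lambda+Q_w)$, and $\psi(z,z')=0$ unless both real parts are at
most $C(\Lambda+Q_w)$. By (\ref{count}), $\Phi$ is a continuous function and
\begin{equation}\label{Phi}
0\leq\Phi(w)\leq C(\Lambda+Q_w)^{d+1}.
\end{equation}
The function $\psi$ is convex on $\R^4$. Outside a discrete set, $\Phi$ is
locally a finite sum of compositions of $\psi$ with maps whose components are
harmonic. Each such term is subharmonic. Isolated points are removable for
continuous subharmonic functions, so $\Delta\Phi$ is a nonnegative measure on
$\mathbb C$.

Let $w_0$ be a real point outside the discrete set. Let $\lambda(w)$ be a simple
eigenvalue with $\re\lambda(w_0)\leq\Lambda$ and $\lambda'(w_0)\neq0$. Near $w_0$
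the term $\psi(\lambda(w),\lambda(\overline w))$ is the sum of a harmonic function
and
\[
\tfrac12|\lambda(w)-\lambda(\overline w)|=
|\im w|\,\Big|\frac{\lambda(w)-\lambda(\overline w)}{w-\overline w}\Big| .
\]
The last factor is smooth near $w_0$ and equals $|\lambda'(w)|$ for real $w$.
Hence the Laplacian of this term has the part $2|\lambda'(w)|\,dw$ on the real
axis. All other terms have nonnegative Laplacians. We integrate $\Delta\Phi$
against a nonnegative bump function which equals $1$ on $[j,j+1]$ and use
(\ref{Phi}). This gives
\[
\int_j^{j+1}\sum_{\re\lambda_n(w)\leq\Lambda}|\lambda_n'(w)|\,dw
\leq C(\Lambda+\|q'\|_\infty+|j|)^{d+1},\qquad j\in\mathbb Z,
\]
where the sum is over the simple eigenvalues. For them
$\lambda_n'=\sigma_\gamma(\varphi_\gamma u_{n,t},v_{n,t})/\alpha_n(t)$. Now
multiply by the maximum of the Gaussian density on $[j,j+1]$, sum over $j$, and
average over the remaining variables.
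\end{proof}

To use (\ref{length}) we need a quantitative form of (\ref{ucp}). We prepare it
in the next three statements, in which $d\geq2$ and $k$ is a sufficiently large
number. Put
\[
A_t(M)=\{\gamma\in\Gamma:\big||\gamma+t|^2-k^2\big|\leq M\}.
\]

\begin{lemma}\label{llattice}
There is $\delta_0\in(0,1/42]$, depending only on $d$, such that the following
statements hold for all $t$ and for $k^{5/6}\leq M\leq k^{6/7}$.

$(a)$ If $|p_0|=k$ and $k^{-\delta_0}\leq r\leq1$, then
\[
cMk^{d-2}r^{d-1}\leq\#\{\gamma\in A_t(M):|\gamma+t-p_0|\leq rk\}
\leq CMk^{d-2}r^{d-1}.
\]
In particular $\#A_t(M)\leq CMk^{d-2}$.

$(b)$ If $\gamma\in\Gamma\setminus\{0\}$, then
$\#\big(A_t(M)\cap(A_t(M)+\gamma)\big)\leq CMk^{d-2-\delta_0}$.
\end{lemma}

\begin{proof}
$(a)$ Put $h=M/k$. Let $\psi$ be a standard bump function on the unit sphere, of
width comparable to $r$ and centered at $p_0/k$. Let $\phi\in C_0^\infty(\R^d)$
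be nonnegative and nonzero. Define
\[
U(p)=\int_{|p'|=k}\psi(p'/k)\,\phi\big((p-p')/h\big)\,dS(p').
\]
Then $0\leq U\leq Ch^{d-1}$, and $\int U$ is comparable to $h^d(rk)^{d-1}$. By the
Poisson summation formula and (\ref{stat}), the sum $\sum_\gamma U(\gamma+t)$
differs from $(2\pi)^{-d}\int U$ by at most
\[
Ch^dk^{d-1}r^{-j_d}\sum_{\omega\in\Omega\setminus\{0\}}
\frac{|\widehat\phi(h\omega)|}{(k|\omega|)^{(d-1)/2}}
\leq Ch^dk^{d-1}r^{-j_d}\,k^{-\frac{d-1}2}h^{-\frac{d+1}2}.
\]
Since $h\geq k^{-1/6}$, we have $k^{-(d-1)/2}h^{-(d+1)/2}\leq k^{-1/4}$. Choose
$\delta_0$ with $(j_d+d)\delta_0<1/4$. Then $\sum_\gamma U(\gamma+t)$ is
comparable to $h^d(rk)^{d-1}$.

For the lower bound, take $\psi$ and $\phi$ supported in the balls of radii $r/2$
and $1/3$. Then $U(\gamma+t)\neq0$ only for the points being counted. For the
upper bound, take $\psi$ and $\phi$ equal to $1$ on the balls of radii $2r$ and
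$2$. Then $U(\gamma+t)\geq ch^{d-1}$ for all these points.

$(b)$ Let $p-t$ belong to the intersection. Then
$|2p\cdot\gamma-|\gamma|^2|\leq2M$. Put $r=k^{-\delta_0}$. The cosine of the angle
between $p$ and $\gamma$ lies in a fixed interval of length $CM/k\leq r^2$, so
the angle itself lies in an interval of length $Cr$. This set of directions is
covered by $Cr^{2-d}$ caps of radius $r/2$, and we apply $(a)$ to each of them.
\end{proof}

\begin{notation}
For $d\geq2$ put $\delta=\delta_0/(6d+8)$, and for $d=1$ put $\delta=1/2$. Let
\[
\kappa=k^\delta,\qquad R=k/\kappa,\qquad M_0=k^{5/6},\qquad N=M_0k^{d-2}.
\]
Denote by $\mathcal T_R$ the span of $\{e_\gamma:|\gamma|\leq R\}$, and by $\Pi_0$
the orthogonal projection onto the span of $\{e_\gamma:\gamma\in A_t(M_0)\}$. For
$\lambda\in\Sigma_Q$ with $|\re\lambda-k^2|\leq1$ put
\[
H=(D+t)^2-k^2,\quad G_0=(H+iM_0\Pi_0)^{-1},\quad
G=(L_t(q)-\lambda+iM_0\Pi_0)^{-1}.
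\]
\end{notation}

We have $\|G_0\|\leq M_0^{-1}$ and $\|L_t(q)-\lambda-H\|\leq2Q+1$. Therefore $G$
exists for large $k$, and
\begin{equation}\label{G}
\|G\|\leq1,\qquad\|G-G_0\|\leq CM_0^{-2}.
\end{equation}

\begin{lemma}\label{lspread}
Let $u,v$ be a dual pair for $q,t,\lambda$, where $\|q\|_\infty\leq Q$ and
$|\re\lambda-k^2|\leq1$. If $k\geq k_0(Q)$, then the means of $\min(|u|^2,1)$ and
of $\min(|v|^2,1)$ are at least $\kappa^{-1}$.
\end{lemma}

\begin{proof}
It is enough to consider $u$. Let $y$ be the part of the Fourier series of $u$
with frequencies in $A_t(4Q+2)$. Since $\|Hu\|\leq2Q+1$, we have $\|u-y\|\leq1/2$
and $(u,y)=\|y\|^2\geq3/4$.

For each of these frequencies write $\gamma+t=k\theta_\gamma+z_\gamma$, where
$|\theta_\gamma|=1$ and $|z_\gamma|\leq C/k$. The points $\theta_\gamma$ are
$c/k$-separated. On a ball $|x|\leq C'k$, with $C'$ a large constant, expand each
factor $e^{iz_\gamma\cdot x}$ in its Taylor series. Apply (\ref{bd}), in the
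variable $kx/2\pi$, to the coefficient of each monomial. Since
$|z_\gamma||x|\leq C$, the resulting bounds are summable. As $|y|$ is periodic, we
obtain $\|y\|_{d^*}\leq C_\eta k^\eta$ for every $\eta>0$.

Let $\mu=[\min(|u|^2,1)]$. The set $\{|u|>1\}$ has measure at most $\mu$. Splitting
the integral $(u,y)$ over this set and its complement, we get
\[
3/4\leq\mu^{1/2}+\|y\|_{d^*}\,\mu^{1/2-1/d^*}\leq C_\eta k^\eta\mu^{1/(d+1)}.
\]
It remains to take $\eta<\delta/(d+1)$.
\end{proof}

The next proposition says that a change of the potential produces waves in the
region where $v$ is not small, and that the number of independent waves is much
larger than $N$.

\begin{proposition}\label{pwaves}
Under the hypotheses of Lemma \ref{lspread}, put $b=\min(|v|^2,1)$. For
$k\geq k_0(Q)$ there is an orthogonal projection $\Pi_1$ onto the span of at most
$k^d$ of the functions $e_\gamma$ such that the operator
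\[
X:\mathcal T_R\to L_2(\T),\qquad X\zeta=\Pi_1\,b\,G(\zeta u),
\]
has at least $c\kappa N$ singular values which are not less than $k^{-1}$.
\end{proposition}

\begin{proof}
First we find a function $g$ and a point $p_0$ with $|p_0|=k$ such that
\begin{equation}\label{g}
|g|\leq1,\qquad|[gu]|\geq c\kappa^{-d-1},\qquad
\widehat g(\gamma)=0\ \text{ if }\ |t-\gamma-p_0|>R/2 .
\end{equation}
The function $g_0=\overline u\min(1,|u|^{-2})$ satisfies $|g_0|\leq1$, and
$[g_0u]\geq\kappa^{-1}$ by Lemma \ref{lspread}. Take a smooth partition of unity
$\vartheta_j(p)=\vartheta(p/R-j)$ on $\R^d$. Here $\vartheta\geq0$ is supported in
the ball of radius $1/10$, and $j$ runs over a fixed fine lattice. At most
$C\kappa^d$ of the supports meet the set $\{||p|-k|\leq1\}$. The other indices
contribute to $u=\sum_j\vartheta_j(D+t)u$ a function of norm at most
$\|Hu\|/k\leq C/k$. So one of the former indices satisfies
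\[
\big|[u\,\vartheta_j(t-D)g_0]\big|=\big|[g_0\,\vartheta_j(D+t)u]\big|
\geq c\kappa^{-d-1}.
\]
The operator $\vartheta_j(t-D)$ is a convolution whose kernel has $L_1(\R^d)$ norm
independent of $j,t,R$. Hence a fixed multiple of $\vartheta_j(t-D)g_0$ satisfies
(\ref{g}).

Put $M_1=\kappa^dM_0$ and $M_2=\kappa^{2d+3}M_0\leq k^{6/7}$. Let $\Pi_1$ and
$\Pi_2$ be the projections corresponding to the sets of frequencies
\[
\{\gamma\in A_t(M_1):|\gamma+t-p_0|\leq R/2\}\qquad\text{and}\qquad A_t(M_2).
\]
By Lemma \ref{llattice}$(a)$, the rank $n_1$ of $\Pi_1$ is comparable to
$\kappa N$. By (\ref{g}), multiplication by $g$ is a contraction from the range of
$\Pi_1$ into $\mathcal T_R$. Its composition with $X$ is
\[
Y=\Pi_1\,b\,G\,a\,\Pi_1,\qquad a=gu,\quad\|a\|\leq1 .
\]
So it suffices to estimate the singular values of $Y$ from below. We have
\begin{align}
Y-[a][b]G_0\Pi_1={}&\Pi_1b\,(G-G_0\Pi_2)\,a\Pi_1+\Pi_1bG_0\,\Pi_2(a-[a])\Pi_1
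\nonumber\\
&+[a]\,\Pi_1(b-[b])\Pi_1G_0 .\label{Y}
\end{align}
We estimate the right side in the Hilbert--Schmidt norm. By (\ref{G}),
$\|G-G_0\Pi_2\|\leq2/M_2$. Also $\|a\Pi_1\|_{HS}^2=\|a\|^2n_1\leq n_1$. Lemma
\ref{llattice}$(b)$ and the equality $k^{-\delta_0}=\kappa^{-6d-8}$ give
\begin{align*}
\|\Pi_2(a-[a])\Pi_2\|_{HS}^2
&=\sum_{\gamma\neq0}|\widehat a(\gamma)|^2\,
\#\big(A_t(M_2)\cap(A_t(M_2)+\gamma)\big)\\
&\leq C\kappa^{-4d-5}N\leq C\kappa^{-4d-6}n_1 ,
\end{align*}
and the same bound holds for $b$. Thus the right side of (\ref{Y}) has
Hilbert--Schmidt norm at most $C\kappa^{-2d-3}M_0^{-1}n_1^{1/2}$.

On the other hand, by (\ref{g}) and Lemma \ref{lspread}, the operator
$[a][b]G_0$ is bounded below on the range of $\Pi_1$ by
\[
\frac{|[a]|\,[b]}{2M_1}\geq c_1\kappa^{-2d-2}M_0^{-1}.
\]
The right side of (\ref{Y}) has at most $C\kappa^{-2}n_1\leq n_1/2$ singular values
which exceed half of the last number. Therefore $Y$ is bounded below by
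$\frac12c_1\kappa^{-2d-2}M_0^{-1}\geq k^{-1}$ on a subspace of dimension at least
$n_1/2$.
\end{proof}

We can now prove the two main results of this section.

\begin{theorem}\label{tover}
Let $q$ be given by (\ref{rand}), and put $\beta=(1-\delta)s+4d+6$. Almost surely
there is $c>0$ such that
\begin{equation}\label{over}
\|u\overline v\|_1\geq c\jb\lambda^{-\beta/2}
\end{equation}
for all $t\in F^*$, all eigenvalues $\lambda$ of $L_t(q)$ and all corresponding
dual pairs $u,v$.
\end{theorem}

\begin{proof}
For fixed $q$, the dual pairs with $t\in F^*$ and $|\lambda|\leq\Lambda$ form a
compact subset of $L_2\times L_2$. By (\ref{ucp}), $\|u\overline v\|_1$ has a
positive minimum on this set. So only large $\lambda$ have to be considered.

Let $d=1$ and $k^2=\re\lambda$. The set $A_t(k)$ has at most two elements. Up to
errors of norm $O(1/k)$ we have $u=a_1e_\gamma+a_2e_{\gamma'}$ and
$v=b_1e_\gamma+b_2e_{\gamma'}$. The Fourier coefficients of the product of the main
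terms are $a_1\overline{b_1}+a_2\overline{b_2}$, $a_1\overline{b_2}$ and
$a_2\overline{b_1}$. They do not vanish together for unit vectors $a,b$. By
compactness $\|u\overline v\|_1\geq c$ for large $k$.

Let $d\geq2$. Fix $Q\in\mathbb N$. Denote by $\mathcal B_k$ the closed set of
potentials with $\|q\|_\infty\leq Q$ for which there are $t$, $\lambda$ and a dual
pair such that
\begin{equation}\label{bad}
|\re\lambda-k^2|\leq1,\qquad\|u\overline v\|_1\leq k^{-\beta}.
\end{equation}
We shall show that for large $k$
\begin{equation}\label{prob}
\mathbb P(q\in\mathcal B_k)\leq e^{-N}+k^de^{-k^2/2}.
\end{equation}
These numbers are summable over $k^2\in\mathbb N$, so the theorem will follow from
the Borel--Cantelli lemma.

\emph{Step 1. Splitting the random potential.} Put
$\rho=k^{-(1-\delta)s-3d-4}$, so that $k^{-\beta}=\rho k^{-d-2}$. For large $k$ we
have $\rho\leq\sigma_\gamma$ whenever $|\gamma|\leq R$. Hence $q$ has the same
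distribution as $q'+\rho\zeta$, where
\[
\zeta=\sum_{|\gamma|\leq R}\zeta_\gamma\varphi_\gamma\in\mathcal T_R
\]
and the $\zeta_\gamma$ are standard real Gaussian variables, independent of each
other and of $q'$. Outside an event of probability at most $k^de^{-k^2/2}$ all
$|\zeta_\gamma|$ are at most $k$, and then $\|\zeta\|_\infty\leq k^{d+1}$. We fix
$q'$. It suffices to show that the set
\[
\mathcal Z=\{\zeta:\|\zeta\|_\infty\leq k^{d+1},\ q'+\rho\zeta\in\mathcal B_k\}
\]
has probability at most $e^{-N}$.

\emph{Step 2. Dividing $\mathcal Z$ into classes.} For each $\zeta\in\mathcal Z$
choose $t,\lambda,u,v$ satisfying (\ref{bad}). Divide the ranges of $t$ and of
$\lambda$ into cells of diameter $\rho^2$. For a given cell of $t$, the union of
the sets $A_t(M_0)$ lies in one set $A_{t'}(2M_0)$, so it has at most $CN$
elements. The Fourier coefficients of $u$ and of $v$ on this union form two
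vectors in the unit ball of a space of dimension at most $CN$. Divide this ball
into at most $(C\rho^{-2})^{CN}$ cells of diameter $\rho^2$. Two elements of
$\mathcal Z$ are put in the same class if all four of their cells coincide. The
number of classes is at most
\begin{equation}\label{classes}
\exp(CN\log k).
\end{equation}

\emph{Step 3. Each class is thin.} Fix an element $\tilde\zeta$ of a class, with
data $\tilde t,\tilde\lambda,\tilde u,\tilde v$. Let $\Pi_0,G,b,\Pi_1,X$ be
constructed from these data and the potential $q'+\rho\tilde\zeta$. Let $\zeta$ be
any element of the class, with data $t,\lambda,u,v$. The two eigenvalue equations
give
\begin{align*}
G^{-1}(u-\tilde u)={}&-\rho(\zeta-\tilde\zeta)u+(\lambda-\tilde\lambda)u\\
&+\big((D+\tilde t)^2-(D+t)^2\big)u+iM_0\Pi_0(u-\tilde u).
\end{align*}
By (\ref{sup}) and the definition of the classes, the last three terms have norm
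at most $Ck\rho^2$. Using (\ref{G}), and then arguing in the same way with the
complex conjugate potentials, we get
\begin{equation}\label{close}
\|u-\tilde u\|+\|v-\tilde v\|\leq Ck^{d+1}\rho .
\end{equation}
Now replace $u$ by $\tilde u$ in the first term on the right. We obtain
\begin{equation}\label{lin}
\big\|u-\tilde u+\rho\,G\big((\zeta-\tilde\zeta)\tilde u\big)\big\|
\leq Ck^{2d+2}\rho^2 .
\end{equation}
Next, $b=\min(|\tilde v|^2,1)\leq2|v|+2|v-\tilde v|^2$ at every point. By
(\ref{bad}), (\ref{sup}) and (\ref{close}),
\[
\|bu\|_1\leq2k^{-\beta}+Ck^{d/2+2d+2}\rho^2 ,
\]
and the same bound holds for $b\tilde u$. We apply $\Pi_1b$ to the function in
(\ref{lin}), use $\|\Pi_1y\|\leq k^{d/2}\|y\|_1$, and divide by $\rho$. The result
is
\begin{equation}\label{thin}
\|X(\zeta-\tilde\zeta)\|\leq Ck^{-d/2-2}+Ck^{3d+2}\rho\leq Ck^{-2}.
\end{equation}

\emph{Step 4. The probability.} Let $B$ be the matrix of $X^*X$ in the orthonormal
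basis $\{\varphi_\gamma:|\gamma|\leq R\}$ of $\mathcal T_R$. On real vectors its
quadratic form is that of the real symmetric matrix $\frac12(B+\overline B)$, and
$\frac12(B+\overline B)\geq\frac12B$. By Proposition \ref{pwaves}, this real matrix
has at least $c\kappa N$ eigenvalues not less than $\frac12k^{-2}$. Consider the
span of the corresponding real eigenvectors; it depends only on the class. By
(\ref{thin}), the projection of $\zeta-\tilde\zeta$ onto it has length at most
$C/k\leq1/2$. The Gaussian density on the line is less than $1/2$. Hence the class
lies in a cylinder of probability at most $2^{-c\kappa N}$.

Since $\kappa=k^\delta$ grows faster than $\log k$, the product of this number and
(\ref{classes}) is at most $e^{-N}$ for large $k$. This proves (\ref{prob}).
\end{proof}

\begin{theorem}\label{tess}
There is $m_0>0$, depending only on $d$ and $s$, such that for $q$ given by
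(\ref{rand}) almost surely
\begin{equation}\label{W}
\int_{F^*}W(t)\,dt<\infty,\qquad\text{where}\quad
W(t)=\sum_n\frac1{\jb{\lambda_n(t)}^{m_0}|\alpha_n(t)|}.
\end{equation}
In particular, almost surely $L(q)$ has no ESS.
\end{theorem}

\begin{proof}
By Lemma \ref{lsimple} we may disregard multiple eigenvalues. Put
\begin{equation}\label{nu}
\nu_n(t)=\sum_{\gamma\in\Gamma}(1+|\gamma|)^{-s-d-1}\,
|(e_\gamma u_{n,t},v_{n,t})| .
\end{equation}
Each $e_\gamma$ is a combination of $\varphi_{\pm\gamma}$ with coefficients of
modulus at most $1$, so (\ref{length}) also holds for $e_\gamma$. Take
$\Lambda=2^j$ in it, multiply by $(1+|\gamma|)^{-s-d-1}2^{-j(d+2)}$, sum over
$\gamma$ and $j\geq0$, and integrate over $t$. The result is finite. Hence almost
surely
\begin{equation}\label{J}
\int_{F^*}\sum_n\frac{\nu_n(t)}{\jb{\lambda_n(t)}^{d+2}|\alpha_n(t)|}\,dt<\infty .
\end{equation}
Let $y=u_{n,t}\overline{v_{n,t}}$ and $k^2=\jb{\lambda_n(t)}$. Then
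$\|y\|\geq ck^{-\beta}$ by Theorem \ref{tover}, and $\|\nabla y\|\leq Ck^{1+d/2}$ by
(\ref{sup}). So, with a suitable $C$, the part of the Fourier series of $y$ with
$|\gamma|\leq Ck^{\beta+1+d/2}$ has norm at least $\frac12ck^{-\beta}$. Therefore
\[
\nu_n(t)\geq ck^{-\beta-(s+d+1)(\beta+1+d/2)} .
\]
Substituting this in (\ref{J}), we get (\ref{W}).
\end{proof}

\begin{remark}\label{rex}
\textbf{On the statement of Theorem \ref{tess}.} \upshape Let $\gamma_0$ be a
shortest nonzero vector of $\Gamma$. Quasimomenta are understood here modulo
$\Gamma$.

$(a)$ In every dimension there are potentials with ESS. Take $q=e_{\gamma_0}$, a
potential of the type studied in \cite{Ga,V4}. For almost all $p=\gamma+t$ the
number $|p|^2$ is an eigenvalue, with eigenfunction
$\sum_{j\geq0}c_je_{\gamma+j\gamma_0}$, where $c_0=1$ and
$c_j=c_{j-1}/(|p|^2-|p+j\gamma_0|^2)$. The adjoint eigenfunction has the same form
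with $-\gamma_0$ in place of $\gamma_0$, and their inner product is $1$. Hence
$1/|\alpha|\geq|c_1|=|2p\cdot\gamma_0+|\gamma_0|^2|^{-1}$. This function is not
integrable near $p=-\gamma_0/2$, so $|\gamma_0|^2/4$ is an ESS.

$(b)$ Integrability cannot be replaced by boundedness. Take
$\varphi_\gamma=e_\gamma$ and $q_0=\eta(e_{\gamma_0}-e_{-\gamma_0})$ with small
$\eta>0$, so that $L_t(q)$ has a real matrix. Let $t$ run over a fixed short segment
which starts at $-\gamma_0/2$ in the direction $\gamma_0$. The two lowest eigenvalues
$\lambda_\pm$ of $L_t(q_0)$ stay apart from the others. At the first end they equal
$|\gamma_0|^2/4\pm i\eta+O(\eta^2)$, and at the other end they are real and distinct.
So $(\lambda_+-\lambda_-)^2$ is a real analytic function which changes sign. This
persists when $\|V\|_\infty$ is small, which has positive probability. The operator
$B=(\lambda_+-\lambda_-)(P_+-P_-)$ is analytic on the segment, and
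$\operatorname{tr}B^2=2(\lambda_+-\lambda_-)^2$ has a zero of odd order. This order
exceeds twice the order of vanishing of $B$. Thus $\|P_+-P_-\|$ is unbounded, and
$L(q)$ has a spectral singularity.
\end{remark}

\section{Spectral Expansion}

Throughout this section $q$ is given by (\ref{rand}) and satisfies (\ref{over}),
(\ref{W}) and (\ref{J}). We have shown that this happens almost surely. The
exceptional set does not depend on the functions being expanded. Fix an integer
$m\geq m_0+d+1$.

If $W(t)<\infty$, then the eigenvalues of $L_t$ are simple and its eigenfunctions
are complete. Suppose that a bounded operator $T$ satisfies $Tu_{n,t}=h_nu_{n,t}$
for all $n$, where $|h_n|\leq C\jb{\lambda_n(t)}^{-m_0}$. Then
\begin{equation}\label{calc}
T=\sum_nh_nP_n(t),
\end{equation}
because the series converges absolutely and both sides agree on the eigenfunctions.

\begin{theorem}\label{tabs}
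Let $f\in D(L^m)$ and $g=(L+Q+1)^mf\in\mathcal E$. Then
\[
\int_{F^*}\sum_n|a_n(t)|\,\|\Psi_{n,t}\|_\infty\,dt\leq C\|g\|_{\mathcal E}
\]
and
\[
f(x)=\sum_n\int_{F^*}a_n(t)\Psi_{n,t}(x)\,dt ,
\]
where the convergence is absolute and uniform on $\R^d$. Such functions $f$ are dense
in $L_2(\R^d)$.
\end{theorem}

\begin{proof}
We have $f_t=(L_t+Q+1)^{-m}g_t$, and $|z+Q+1|\geq c\jb z$ on $\Sigma_Q$. By
(\ref{sup}),
\[
|a_n(t)|\,\|\Psi_{n,t}\|_\infty\leq
C\jb{\lambda_n(t)}^{d/4-m}|\alpha_n(t)|^{-1}\|g_t\| ,
\]
so the estimate follows from (\ref{W}). By (\ref{calc}), $f_t=\sum_nP_n(t)f_t$ for
almost all $t$. Now use (\ref{inv}) and Fubini's theorem. The last assertion holds
because $\mathcal E$ is dense and $(L+Q+1)^{-m}$ is bounded with dense range.
\end{proof}

Now we drop all smoothness conditions on $f$. The Riesz means of (\ref{exp}) are
\[
S_\Lambda f(x)=\int_{F^*}\sum_{\re\lambda_n(t)<\Lambda}
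\Big(1-\frac{\lambda_n(t)}\Lambda\Big)^ma_n(t)\Psi_{n,t}(x)\,dt .
\]
They contain finitely many terms, each of them integrable if $f\in\mathcal E$. For
$q=0$ they are the Bochner--Riesz means $S^0_\Lambda f$ of the Fourier integral,
given by the multiplier $(1-|p|^2/\Lambda)^m_+$.

\begin{theorem}\label{triesz}
For every $f\in\mathcal E$ and $\Lambda\geq2Q+2$,
\begin{equation}\label{equi}
\sup_{\omega\in\Omega}\|S_\Lambda f-S^0_\Lambda f\|_{L_2(F+\omega)}
\leq C\Lambda^{-1}\|f\|_{\mathcal E}.
\end{equation}
Hence $S_\Lambda f\to f$ in $L_2(B)$ for every bounded set $B$. In particular this
holds for every compactly supported $f\in L_2(\R^d)$.
\end{theorem}

\begin{proof}
Put $\chi_\Lambda(z)=(1-z/\Lambda)^m$ for $\re z<\Lambda$, and $\chi_\Lambda(z)=0$
otherwise. We approximate $\chi_\Lambda$ on $\Sigma_Q$ by an entire function. Let
$\phi(y)$ be $(1-y)^m_+$ multiplied by a smooth cutoff which equals $1$ for $y\geq-1$
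and $0$ for $y\leq-2$. Then $\phi(y)=\int\widetilde\phi(\tau)e^{i\tau y}d\tau$ with
$|\widetilde\phi(\tau)|\leq C\jb\tau^{-m-1}$. Let $\vartheta\in C_0^\infty(-1,1)$ be
equal to $1$ near $0$, and put $K(z)=\frac1{2\pi}\int\vartheta(\tau)e^{i\tau z}d\tau$.
The function $K$ decreases faster than any power in each horizontal strip, and
$\int K(z-y)P(y)\,dy=P(z)$ for every polynomial $P$. Define
\begin{equation}\label{h}
h_\Lambda(z)=\int_\R K(z-y)\phi(y/\Lambda)\,dy
=\int_\R\widetilde\phi(\tau)\vartheta(\tau/\Lambda)e^{i\tau z/\Lambda}d\tau .
\end{equation}
We claim that
\begin{equation}\label{approx}
|h_\Lambda(z)-\chi_\Lambda(z)|\leq C(\Lambda+|z|)^{-m},\qquad z\in\Sigma_Q .
\end{equation}
Let $\re z<\Lambda$. The difference $\phi(y/\Lambda)-(1-y/\Lambda)^m$ vanishes for
$|y|\leq\Lambda$. For the other $y$ its modulus is at most $C\Lambda^{-m}|y-\re z|^m$.
Integrating it against $K(z-y)$ we get the bound $C\Lambda^{-m}$, which suffices
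since $|z|\leq2\Lambda$. Let $\re z\geq\Lambda$. Then
\[
|h_\Lambda(z)|\leq\Lambda^{-m}\int_{-\infty}^\Lambda|K(z-y)|(\Lambda-y)^mdy
\leq C\Lambda^{-m}(1+\re z-\Lambda)^{-m},
\]
and $\Lambda(1+\re z-\Lambda)\geq\re z$. This proves (\ref{approx}).

Define $h_\Lambda(L_t)$ by the last integral in (\ref{h}). By Duhamel's formula,
$\|e^{i\tau L_t(q)}-e^{i\tau L_t(0)}\|\leq C|\tau|$ for $|\tau|\leq1$. Since $m\geq2$,
it follows that
\[
\|h_\Lambda(L_t(q))-h_\Lambda(L_t(0))\|\leq C\Lambda^{-1}.
\]
From (\ref{calc}) and (\ref{approx}) we get, for almost all $t$,
\[
\Big\|\sum_n\chi_\Lambda(\lambda_n(t))P_n(t)-h_\Lambda(L_t(q))\Big\|
\leq C\Lambda^{-1}W(t).
\]
Finally, $\|h_\Lambda(L_t(0))-\chi_\Lambda(L_t(0))\|\leq C\Lambda^{-m}$, because
$L_t(0)$ is self-adjoint. Adding these three estimates, applying the operators to
$f_t$ and integrating over $t$, we obtain (\ref{equi}). By Plancherel's theorem
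$S^0_\Lambda f\to f$ in $L_2(\R^d)$.
\end{proof}

For smoother potentials no summation method is needed in Parseval's equality. This
does not follow from Theorem \ref{tabs}, since the order $m$ exceeds the smoothness of
$V$. It depends on the fact that the coefficient of $s$ in $\beta$ is less than $1$.

\begin{theorem}\label{tpars}
Let $s\geq(10d+13)/\delta$ and $l=s-d-1$. Suppose that
$\sum_\gamma(1+|\gamma|)^l|\widehat q_0(\gamma)|<\infty$, which holds, for example, if
$q_0$ is smooth. Then almost surely, for all Schwartz functions $f$ and $g$,
\begin{equation}\label{pars}
(f,g)_{\R^d}=\sum_n\int_{F^*}
\frac{(f,\Psi^*_{n,t})_{\R^d}\,(\Psi_{n,t},g)_{\R^d}}{\alpha_n(t)}\,dt ,
\end{equation}
and the sum of the integrals of the absolute values is finite. Thus (\ref{exp})
converges to $f$ in the sense of tempered distributions, in any order of its terms.
\end{theorem}

\begin{proof}
Almost surely $Q_l=\sum_\gamma(1+|\gamma|)^l|\widehat q(\gamma)|$ is finite. Let $u,v$
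be a dual pair for a large eigenvalue $\lambda=\lambda_n(t)$, and let
$k^2=\re\lambda$. For $T\geq1$ consider the bounded weight
\[
\mu(\gamma)=\min\big(1+\big||\gamma+t|-k\big|,\,T\big)^l .
\]
It satisfies $\mu(\gamma)\leq\mu(\gamma')(1+|\gamma-\gamma'|)^l$. If
$||\gamma+t|-k|\leq1$, then $\mu(\gamma)\leq2^l$. Otherwise
$||\gamma+t|^2-\lambda|\geq k$, and the eigenvalue equation gives
$|\widehat u(\gamma)|\leq k^{-1}|\widehat{qu}(\gamma)|$. Hence
\[
\|\mu\widehat u\|_{\ell_2}\leq2^l+k^{-1}Q_l\|\mu\widehat u\|_{\ell_2}.
\]
For $k\geq2Q_l$ we absorb the last term and let $T\to\infty$. The same argument applies
to $v$. Thus the parts of $u$ and $v$ with frequencies outside
$\{k/2\leq|\gamma+t|\leq2k\}$ have norm at most $Ck^{-l}$. We draw two consequences.

First, the Fourier coefficients of $f_t$ and $g_t$ decrease faster than any power,
uniformly in $t$. So
\begin{equation}\label{decay}
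|(f_t,v)(u,g_t)|\leq C_{f,g}\,k^{-2l}.
\end{equation}

Second, $u\overline v$ differs by at most $Ck^{-l}$ in $L_1$ from a trigonometric
polynomial with frequencies $|\gamma|\leq4k$. Our condition on $s$ implies
$l>\beta+d/2$. By Theorem \ref{tover} this polynomial has $L_2$ norm at least
$ck^{-\beta}$, so one of its coefficients has modulus at least $ck^{-\beta-d/2}$. The
same is then true for the corresponding coefficient of $u\overline v$. By (\ref{nu}),
\begin{equation}\label{gain}
\frac{\nu_n(t)}{\jb{\lambda_n(t)}^{d+2}}\geq ck^{-(s+d+1)-(\beta+d/2)-(2d+4)}
=ck^{-(2-\delta)s-15d/2-11}\geq ck^{-2l},
\end{equation}
where the last step uses $\delta s\geq10d+13$.

Now (\ref{decay}), (\ref{gain}) and (\ref{J}) give the absolute convergence of the part
of (\ref{pars}) with large eigenvalues. For the remaining part it follows from
(\ref{W}). To find the sum, apply (\ref{calc}) to $e^{-\tau L_t}$, $\tau>0$:
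\[
(e^{-\tau L}f,g)_{\R^d}=\int_{F^*}\sum_ne^{-\tau\lambda_n(t)}(P_n(t)f_t,g_t)\,dt .
\]
Since $|e^{-\tau\lambda_n(t)}|\leq e^{\tau Q}$, dominated convergence as $\tau\to0$
yields (\ref{pars}).
\end{proof}

\begin{conclusion}
\upshape For $d=1$, parentheses and principal values are unavoidable in a theorem that
covers all potentials \cite{V}. Remark \ref{rex}$(a)$ shows that ESS exist in every
dimension, so the restriction to almost every potential cannot be removed from
Theorem \ref{tess}. Outside a null set, however, every term of Gelfand's formula is an
ordinary Lebesgue integral, even if spectral singularities are present, and the formula
holds in the forms given by Theorems \ref{tabs}--\ref{tpars}. We have not tried to
minimize $m$ or $s$. We also do not claim that the partial sums of (\ref{exp}), without
the Riesz factors, converge in $L_{2,\mathrm{loc}}$ for every compactly supported $f$.
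\end{conclusion}

\end{document}
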